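\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\FI}{\mathsf{FI}}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability for Houghton groups via symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homology stability; representation stability; Houghton groups.}

\begin{abstract}
We give short proofs of the two stability theorems of Patzt and Wu for Houghton groups of arbitrary dimension. Homological stability is reduced directly to the case of the symmetric groups, and the range for surjectivity improves by one. The $\FI$-modules that were known to be essentially finitely generated are shown to be finitely generated.
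\end{abstract}

\maketitle

\section*{Introduction}

Houghton's group $\mathcal H_n$ consists of the permutations of $n$ copies of $\BN=\{1,2,\dots\}$ that translate each copy outside a finite set \cite{H}. Brown \cite{B} determined its finiteness properties, and Bieri and Sach \cite{BS} extended both the definition and Brown's theorem to copies of $\BN^k$. Patzt and Wu \cite{PW} proved two theorems on the homology of these groups as $n$ grows. Our purpose is to derive both from one group extension.

Let us recall the groups. Fix $k\ge1$, and put $[n]=\{1,\dots,n\}$ and $\Omega_n=\BN^k\times[n]$. For $x\in\BN^k$, $T\subset[k]$ and $j\in[n]$, the set
\[
\{(y,j)\in\Omega_n \mid y_l\ge x_l \text{ for } l\in T,\ \ y_l=x_l\text{ for } l\notin T\}
\]
is the \emph{ray} in the $j$-th copy with \emph{corner} $x$, \emph{type} $T$ and \emph{dimension} $|T|$. A \emph{translation} of this ray is a map $(y,j)\mapsto(y+d,j')$. A permutation $g$ of $\Omega_n$ belongs to the \emph{twisted Houghton group} $\tilde{\mathcal H}_{k,n}$ if $\Omega_n$ can be cut into finitely many rays on each of which $g$ is a translation. Each copy of $\BN^k$ contains exactly one $k$-dimensional piece, so there are unique $d_1,\dots,d_n\in\BZ^k$ and $\sigma\in\Sym_n$ with
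\begin{equation}\tag{$\ast$}\label{eq:germ}
g(x,j)=(x+d_j,\sigma(j))
\end{equation}
whenever all coordinates of $x$ are large. The \emph{Houghton group} $\mathcal H_{k,n}$ is the subgroup on which $\sigma$ is trivial; thus $\mathcal H_{1,n}=\mathcal H_n$. Extension by the identity embeds $\tilde{\mathcal H}_{k,n}$ in $\tilde{\mathcal H}_{k,n+1}$.

\begin{thmA}
For all $k,n\ge1$, the map
\[
H_i(\tilde{\mathcal H}_{k,n};\BZ)\longrightarrow H_i(\tilde{\mathcal H}_{k,n+1};\BZ)
\]
is surjective for $i\le\frac n2$ and injective for $i\le\frac{n-2}2$.
\end{thmA}

\begin{rem*}
This is \cite[Theorem A]{PW}, where surjectivity is obtained for $i\le\frac{n-1}2$. The proof there constructs a homogeneous category, applies the stability theorem of Randal-Williams and Wahl \cite{RWW}, and verifies its connectivity hypothesis by generalizing the complete join technique of Hatcher and Wahl \cite{HW}. That method also applies to certain twisted coefficients, which we do not consider. The only stability result we use is Nakaoka's theorem on symmetric groups, and no connectivity argument is needed.
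\end{rem*}

The homology groups of the untwisted groups form $\FI$-modules, as recalled in Section \ref{section:rep}.

\begin{thmB}
For every commutative noetherian ring $R$ and all $i\ge0$, $k\ge1$, the $\FI$-module $n\mapsto H_i(\mathcal H_{k,n};R)$ is finitely generated.
\end{thmB}

\begin{rem*}
In \cite[Theorem B]{PW} this module is shown to agree with a finitely generated one for large $n$, using a variant of a theorem of Putman and Sam \cite{PS} and the finiteness theorems of \cite{B,BS}. We need none of these, but like \cite{PW} we use that $\FI$-modules are noetherian \cite{CEFN}.
\end{rem*}

The idea is to retain only the data in \eqref{eq:germ}. This maps $\tilde{\mathcal H}_{k,n}$ onto a crystallographic group, whose cube stabilizers in $\BR^{kn}$ are products of symmetric groups. The kernel consists of the elements with lower-dimensional support. Such a support can always be moved out of the way, so the homology of the kernel is a trivial module that does not depend on $n$.

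Several ingredients come from earlier work. For $k=1$ our extension of $\mathcal H_{k,n}$ is the classical one with kernel $\Sym_\infty$, and Patzt and Wu remark that it gives Theorem B for $k=1$ and $R=\mathbb Q$. The filtration by dimension of support, and the action on far-out parts of rays, are taken from the structure theory of Bieri and Sach \cite{BS}. Szymik \cite{S} transfers stability along extensions in general, and in this way recovers stability for wreath products \cite[Proposition 1.6]{HW} from twisted stability for symmetric groups; Proposition \ref{prop:Q} is a relative of that result. The conjugation argument in Lemma \ref{lem:kernel} is of a kind familiar from algebraic $K$-theory, see for instance \cite{W}.

Section \ref{section:hom} describes the extension and proves Theorem A. Section \ref{section:rep} shows that the kernel has finitely generated homology and deduces Theorem B.

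\section{Homology stability}\label{section:hom}

We first record the general facts we need. Homology has integer coefficients unless others are shown.

\begin{thm}[Nakaoka \cite{N}; see also {\cite[Theorem 2]{K}}]\label{thm:nakaoka}
The map $H_i(\Sym_m)\to H_i(\Sym_{m+1})$ is an isomorphism for $2i\le m$.
\end{thm}

\begin{defn}
A map of graded abelian groups is \emph{$c$-connected} if it is bijective in degrees below $c$ and surjective in degree $c$. Pages of spectral sequences are graded by total degree.
\end{defn}

In this language, Theorem A says that $H_*(\tilde{\mathcal H}_{k,n})\to H_*(\tilde{\mathcal H}_{k,n+1})$ is $\lfloor n/2\rfloor$-connected. The following lemma is standard.

\begin{lem}\label{lem:compare}
\textup{(a)} A map of first quadrant homology spectral sequences that is $c$-connected on some page is $c$-connected on the abutments.

\textup{(b)} Let $K\subset K'$ be groups such that $H_*(K)\to H_*(K')$ is $c$-connected. Then so is $H_*(F\times K;M)\to H_*(F\times K';M)$ for every group $F$ and every $F$-module $M$, with $K'$ acting trivially.
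\end{lem}

\begin{proof}
(a) Differentials lower the total degree by one. So a $c$-connected map of pages is surjective on cycles in degree $c$, and bijective on cycles and on boundaries in lower degrees. It is therefore $c$-connected on the next page, hence on $E^\infty$. The filtrations of the abutments are finite in each degree, and the claim follows.

(b) The hypothesis means that $H_i(K',K)=0$ for $i\le c$. By universal coefficients, $H_*(K;M)\to H_*(K';M)$ is $c$-connected. Now apply (a) to the Hochschild--Serre spectral sequence $E^2_{pq}=H_p(F;H_q(K;M))$, noting that $H_0(F;-)$ preserves surjections.
\end{proof}

Let us introduce the quotient groups. For $r\ge0$ let $W_{r,n}=\BZ^r\wr\Sym_n$ be the group of all permutations $(x,j)\mapsto(x+d_j,\sigma(j))$ of $\BZ^r\times[n]$. Let $Q_{r,n}$ be the kernel of the homomorphism $W_{r,n}\to\BZ^r$ given by $\sum_jd_j$. Thus
\[
Q_{r,n}=A_{r,n}\rtimes\Sym_n,\qquad A_{r,n}=\{(d_1,\dots,d_n)\in(\BZ^r)^n\mid d_1+\dots+d_n=0\}.
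\]
For $a\ne b$ and $d\in\BZ^r$, call the involution that exchanges $(x,a)$ with $(x+d,b)$ for all $x$, and fixes the other copies, a \emph{transposition}. Transpositions generate $Q_{r,n}$: those with $d=0$ generate $\Sym_n$, and the products of two with the same $a,b$ generate $A_{r,n}$.

\begin{prop}\label{prop:Q}
For $r\ge0$ and $n\ge1$, the map $H_*(Q_{r,n})\to H_*(Q_{r,n+1})$ is $\lfloor n/2\rfloor$-connected.
\end{prop}

\begin{proof}
Put $c=\lfloor n/2\rfloor$. The group $Q_{r,n}$ acts on $(\BR^r)^n$ by adding $d_j$ to the $j$-th entry and moving the result to position $\sigma(j)$. This preserves the standard cubical structure, whose cells are
\[
e=\prod_{j=1}^n\bigl(v_j+[0,1]^{T_j}\bigr),\qquad v_j\in\BZ^r,\quad T_j\subset[r],\quad \dim e=\sum_j|T_j|.
\]
As $(\BR^r)^n$ is contractible, there is a spectral sequence \cite[VII.7]{B1}
\[
E^1_{pq}=\bigoplus_e H_q(\Stab(e);\BZ_e)\Longrightarrow H_{p+q}(Q_{r,n}),
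\]
where $e$ runs over orbit representatives of $p$-cells and $\BZ_e$ is the orientation module. The inclusion $(\BR^r)^n\times\{0\}\subset(\BR^r)^{n+1}$ maps it to the spectral sequence for $Q_{r,n+1}$.

An element of $W_{r,n}$ takes $e$ to the cell with data $v'_j,T'_j$ if and only if $T'_{\sigma(j)}=T_j$ and $d_j=v'_{\sigma(j)}-v_j$ for all $j$. Hence a $Q_{r,n}$-orbit is specified by $\sum_jv_j$ together with the multiset of nonempty $T_j$. A $p$-cell has at most $p$ nonempty $T_j$, so for $p\le c$ the orbits of $p$-cells for $n$ and for $n+1$ are in bijection.

Represent such an orbit by a cell $e$ whose nonempty sets are $T_1,\dots,T_s$, where $s\le p$. By the same formula, $\sigma$ identifies $\Stab(e)$ with $F\times\Sym_{n-s}$, where $F\subset\Sym_s$ consists of the permutations preserving $j\mapsto T_j$. Passing to $n+1$ gives the standard inclusion
\[
F\times\Sym_{n-s}\subset F\times\Sym_{n+1-s},
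\]
and the second factors fix $e$ pointwise. By Theorem \ref{thm:nakaoka} and Lemma \ref{lem:compare}(b), the induced map on homology with coefficients in $\BZ_e$ is $\lfloor(n-s)/2\rfloor$-connected. Since $\lfloor(n-s)/2\rfloor\ge c-p$, the map of $E^1$-pages is $c$-connected, and Lemma \ref{lem:compare}(a) applies.
\end{proof}

We now turn to the Houghton groups, and abbreviate $G_n=\tilde{\mathcal H}_{k,n}$. Cutting every factor $\BN$ into $\{1\},\dots,\{m-1\},\{m,m+1,\dots\}$ partitions $\Omega_n$ into finitely many rays. We call this partition a \emph{grid}. Any given ray is a union of grid rays once $m$ is large. Consequently a finite union of rays can be partitioned into finitely many rays, and so can its complement. Also, any $g\in G_n$ is a translation on all rays of a fine enough grid.

Suppose that $P$ and $P'$ are disjoint finite unions of rays, and that $u\colon P\to P'$ is a bijection which is a translation on each ray of a finite partition. Then the involution given by $u$ on $P$, by $u^{-1}$ on $P'$, and by the identity elsewhere lies in $G_n$. We call it the \emph{swap along $u$}.

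\begin{defn}
For $0\le r\le k$, a subset of $\Omega_n$ is \emph{$r$-small} if it is a finite union of rays of dimension less than $r$. Let $N^r_n\subset G_n$ be the subgroup of elements supported in an $r$-small set, and put $N_n=N_n^k$.
\end{defn}

Elements of $G_n$ take $r$-small sets to $r$-small sets, so $N_n^r$ is normal in $G_n$.

\begin{lem}\label{lem:extension}
Formula \eqref{eq:germ} defines a short exact sequence
\[
1\longrightarrow N_n\longrightarrow G_n\longrightarrow Q_{k,n}\longrightarrow1,
\]
compatible with the passage from $n$ to $n+1$.
\end{lem}

\begin{proof}
The formula gives a compatible homomorphism $G_n\to W_{k,n}$. An element is in its kernel exactly when it fixes the $k$-dimensional rays of a fine grid pointwise, that is, when it lies in $N_n$. Every transposition is the image of a swap of two $k$-dimensional rays, so the image contains $Q_{k,n}$.

It remains to show that $\sum_jd_j=0$ for every $g\in G_n$. Fix $l\in[k]$. Consider any finite partition of $\Omega_n$ into rays, and let $x^j$ be the corner of its $k$-dimensional ray in the $j$-th copy. Choose $m$ larger than all coordinates of all corners, and let $Z$ be the set of points $(y,j)$ with $y_{l'}=m$ for all $l'\neq l$. The $k$-dimensional rays cover all but $\sum_j(x^j_l-1)$ points of $Z$. Each ray of type $[k]-\{l\}$ meets $Z$ in one point, and the remaining rays miss $Z$. So the partition has exactly $\sum_j(x^j_l-1)$ rays of type $[k]-\{l\}$.

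Apply this count to a partition on whose rays $g$ is a translation, and to its image under $g$. Translations preserve types, and the corners $x^j$ become $x^j+d_j$. Hence the $l$-th coordinate of $\sum_jd_j$ vanishes.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $n\ge1$, $0\le r\le k$, and let $M$ be an abelian group.

\textup{(a)} Conjugation by $G_n$ acts trivially on $H_*(N_n^r;M)$.

\textup{(b)} The map $H_*(N_n;M)\to H_*(N_{n+1};M)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $P$ and $P'$ be $k$-small sets, and partition $P$ into rays $X_1,\dots,X_t$. Translate $X_a$ to the ray of the same type in the first copy with corner $(m+a,\dots,m+a)$. This type is not $[k]$, so the least coordinate of every point of the new ray is $m+a$. On $P\cup P'$ the least coordinate is bounded. For large $m$ we therefore obtain an injection
\[
u\colon P\longrightarrow\Omega_1-(P\cup P')
\]
that is a translation on each $X_a$. We use this together with two facts: a chain in the bar complex involves only finitely many group elements, and inner automorphisms act trivially on homology.

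(a) Let $g\in G_n$, and let $z$ be a cycle of $N_n^r$. Choose an $r$-small set $P$ supporting all elements that occur in $z$, and take $u$ as above with $P'=gP$. Let $h\in N_n^r$ be the swap along $u\colon P\to uP$ followed by the swap along $gu^{-1}\colon uP\to gP$. Then $h^{-1}g$ fixes $P$ pointwise, so it commutes with the elements occurring in $z$. Thus $gzg^{-1}=hzh^{-1}$, which is homologous to $z$.

(b) Let $b$ be a chain of $N_{n+1}$. Choose a $k$-small set $P'$ supporting all elements that occur in $b$ or $\partial b$, and take $u$ as above with $P=P'-\Omega_n$. The swap $h\in N_{n+1}$ along $u$ moves $P'$ into $\Omega_n$, so $hbh^{-1}$ is a chain of $N_n$. If $b$ is a cycle, then it is homologous to $hbh^{-1}$, which proves surjectivity. Moreover $h$ fixes $P'\cap\Omega_n$ pointwise. So if $\partial b$ is a chain of $N_n$, then $\partial b=h(\partial b)h^{-1}=\partial(hbh^{-1})$, which proves injectivity.
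\end{proof}

\begin{proof}[Proof of Theorem A]
Lemma \ref{lem:extension} gives a Hochschild--Serre spectral sequence
\[
E^2_{pq}=H_p(Q_{k,n};H_q(N_n))\Longrightarrow H_{p+q}(G_n)
\]
and a map to the one for $n+1$. By Lemma \ref{lem:kernel} the coefficient modules are trivial, and the map between them is an isomorphism. By Proposition \ref{prop:Q} and Lemma \ref{lem:compare}(b) with $F=1$, the map is $\lfloor n/2\rfloor$-connected on each row, hence on the $E^2$-page. Lemma \ref{lem:compare}(a) completes the proof.
\end{proof}

\section{Representation stability}\label{section:rep}

An \emph{$\FI$-module} over $R$ is a functor $V$ to $R$-modules from the category of the sets $[n]$, $n\ge0$, and injections. It is \emph{finitely generated} if there are finitely many elements of the modules $V_n$ that lie in no proper subfunctor. An injection $f\colon[m]\to[n]$ embeds $\Omega_m$ in $\Omega_n$, and extension by the identity gives $f_*\colon\mathcal H_{k,m}\to\mathcal H_{k,n}$. These maps define the $\FI$-module in Theorem B.

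\begin{thm}[{\cite[Theorem A]{CEFN}}]\label{thm:noeth}
Over a commutative noetherian ring, submodules of finitely generated $\FI$-modules are finitely generated.
\end{thm}

We need one more property of the kernel. Call a group \emph{homologically finite} if its integral homology is finitely generated in each degree. Let $K$ be a homologically finite normal subgroup of a group $\Gamma$. The Hochschild--Serre spectral sequence shows that $\Gamma$ is homologically finite in each of the following cases:
\begin{enumerate}
\item[(i)] $\Gamma/K$ is finite or finitely generated free abelian;
\item[(ii)] $\Gamma/K$ is homologically finite and acts trivially on $H_*(K)$.
\end{enumerate}

\begin{prop}\label{prop:finite}
The group $N_1$ is homologically finite.
\end{prop}

\begin{proof}
We have $1=N_1^0\subset\dots\subset N_1^k=N_1$. By Lemma \ref{lem:kernel}(a) and (ii), it suffices to treat $N_1^{r+1}/N_1^r$ for $0\le r<k$. Let $W_{r,\infty}$ and $Q_{r,\infty}$ be the unions over $n$ of the groups $W_{r,n}$ and $Q_{r,n}$. Each $Q_{r,n}$ is homologically finite by (i), and hence so is $Q_{r,\infty}$ by Proposition \ref{prop:Q}.

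For $T\subset[k]$ with $|T|=r$, write $\Omega_1=\BN^T\times Y$ and enumerate the infinite set $Y=\BN^{[k]-T}$. Let $g\in N_1^{r+1}$ and $y\in Y$. The points $(x,y)$ with all coordinates of $x$ large lie in a single ray of a fine grid, so on them
\[
g(x,y)=(x+d_y,\sigma(y))
\]
for some $d_y\in\BZ^T$ and $\sigma(y)\in Y$. A ray of dimension at most $r$ contains such points, with the coordinates of $x$ arbitrarily large, only if it has type $T$, and then for just one $y$. Hence $d_y=0$ and $\sigma(y)=y$ for all but finitely many $y$, and for all $y$ if $g\in N_1^r$. The formula respects composition, so it defines a homomorphism $\pi_T\colon N_1^{r+1}\to W_{r,\infty}$ that is trivial on $N_1^r$. Conversely, if $\pi_T(g)=1$ for all $T$, then $g$ is the identity on the $r$-dimensional rays of a fine grid, as well as on those of higher dimension. So $g\in N_1^r$ in that case.

A swap of two rays of type $T$ over different points of $Y$ is sent to a transposition by $\pi_T$, and to the identity by every other $\pi_{T'}$. All transpositions arise in this way. The maps $\pi_T$ therefore give inclusions
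\[
\prod_{|T|=r}Q_{r,\infty}\ \subset\ N_1^{r+1}/N_1^r\ \subset\ \prod_{|T|=r}W_{r,\infty}.
\]
The left group is homologically finite by (ii). It is normal in the right group, with finitely generated free abelian quotient. So the middle group is homologically finite by (i).
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{lem:extension} restricts to exact sequences
\[
1\longrightarrow N_n\longrightarrow\mathcal H_{k,n}\longrightarrow A_{k,n}\longrightarrow1,
\]
which are natural in injections $[m]\to[n]$. (For $n=0$ all three groups are trivial.) The group $A_{k,n}$ is free abelian and acts trivially on $H_*(N_n;R)$ by Lemma \ref{lem:kernel}(a). We obtain a spectral sequence of $\FI$-modules
\[
(E^2_{pq})_n=\Lambda^pA_{k,n}\otimes_\BZ H_q(N_n;R)\Longrightarrow H_{p+q}(\mathcal H_{k,n};R).
\]
Every $f_*\colon N_m\to N_n$ is the standard inclusion followed by conjugation by an element of $G_n$ that permutes the copies of $\BN^k$. By Lemma \ref{lem:kernel} it induces an isomorphism on $H_q(-;R)$ when $m\ge1$. These $R$-modules are finitely generated, by Proposition \ref{prop:finite} and universal coefficients.

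The group $A_{k,n}$ is generated by tuples whose entries vanish outside positions $1$ and $j$ for some $j$. An exterior product of $p$ such tuples involves at most $p+1$ positions. Hence $E^2_{pq}$ is generated by the finitely generated $R$-modules $(E^2_{pq})_m$ with $m\le p+1$, so it is a finitely generated $\FI$-module. By Theorem \ref{thm:noeth}, so is its subquotient $E^\infty_{pq}$. The $\FI$-module $n\mapsto H_i(\mathcal H_{k,n};R)$ has a finite filtration with quotients $E^\infty_{p,i-p}$, and is therefore finitely generated.
\end{proof}

\end{document}
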